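\documentclass[3p,times,10pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\newtheorem*{assumption*}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}
\title{Limit laws for the maxima of stationary real harmonizable symmetric $\alpha$-stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limit law of the maximum $M_T=\sup_{0\le t\le T}X(t)$ of a stationary real harmonizable symmetric $\alpha$-stable process with $1\le\alpha<2$. If the paths are continuous and the control measure has no atoms, then $M_T$ minus a deterministic function converges in probability to a totally skewed $\alpha$-stable random variable. The limit is the compensated sum of the amplitudes in the LePage series of $X$, and it is not an extreme value distribution. An analogous theorem holds for stable sequences generated by a mixing transformation and a bounded kernel. Under a Berman-type condition and a weak moment condition on the control measure we compute the centering, which is an explicit multiple of $(\log T)^{1-1/\alpha}$ for $\alpha>1$, and we show that the remainder is asymptotically normal on the scale $(\log T)^{1/2-1/\alpha}$. A slightly stronger condition gives almost sure convergence.
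\end{abstract}
\end{frontmatter}

\section{Introduction}

The extreme value theory of stationary Gaussian processes is classical. If the covariance decays faster than $1/\log t$ and the paths are regular, the maximum over $[0,T]$ grows like a multiple of $\sqrt{\log T}$ and has Gumbel fluctuations \cite{berman,llr}.

For stationary symmetric $\alpha$-stable ($S\alpha S$) processes with $\alpha<2$, the answer depends on the flow that Rosi\'nski \cite{rosinski} attached to such a process. Moving averages have maxima of order $T^{1/\alpha}$ with a Fr\'echet limit \cite{rootzen}. Samorodnitsky \cite{sam04a,sam04b} proved that this order is attained exactly when the flow is not conservative. For conservative flows with an infinite invariant measure, such as shifts of null recurrent Markov chains, limit laws with a regularly varying normalization were obtained in \cite{owada,samwang}.

Flows with a finite invariant measure generate non-ergodic processes \cite{sam05}, and the harmonizable processes are the main example \cite{chw}. For them the available results are bounds. In discrete time the maximum is at most of order $(\log T)^{1-1/\alpha}$ if $\alpha>1$, and at most of order $\log\log T$ if $\alpha=1$; see \cite{marcus,sam04a}. For $\alpha>1$ the entropy estimates of Marcus and Pisier \cite{mp} give its size up to constant factors. Related bounds appear in work on moduli of continuity \cite{prx,ax}. To our knowledge, neither the exact growth constant nor a limit law has been found for $1\le\alpha<2$. We solve this problem here.

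Our starting point is an idea of Hoang and Spodarev \cite{hs}, who built on the Gaussian results of \'Sl\k{e}zak \cite{slezak}. They write a stationary real harmonizable (SRH) $S\alpha S$ process as a superposition of waves,
\[
X(t)=\sum_{k=1}^\infty R_k\cos(\Theta_k+tZ_k),
\]
and regard the amplitudes $R_k$ and the i.i.d.\ frequencies $Z_k$ as frozen along a path. From this they obtain the random limits of time averages and an estimator of the spectral density. We apply the same point of view to the maximum $M_T$. For $\alpha\geq1$ the sum of the amplitudes diverges, so any fixed wave is negligible compared with $M_T$. Nevertheless, every fixed wave turns out to contribute its full amplitude in the limit. This yields
\[
M_T-a(T)\longrightarrow W
\]
for every control measure without atoms, where $a(T)$ is deterministic and $W$ is the compensated sum of the $R_k$. For regular control measures and $\alpha>1$ we obtain the expansion
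\[
M_T=\frac{\alpha\,\rho^{1/\alpha}}{\alpha-1}\,(\log T)^{1-1/\alpha}+W+\Big(\frac{\log T}{\rho}\Big)^{1/2-1/\alpha}G_T ,
\]
in which $\rho$ is an explicit Bessel integral and $G_T$ is asymptotically normal.

Section \ref{sec:pre} introduces the series representation and shows that the small amplitudes have little influence on the fluctuations of the maximum.

In Section \ref{sec:limit} we prove the general limit theorem. The harmonizable case rests on Kronecker's theorem. For mixing transformations we use resampling instead, an idea familiar from Chatterjee's work on multiple valleys of Gaussian fields \cite{chatterjee}.

The centering and the normal fluctuations are derived in Section \ref{sec:explicit}. We use the Laplace transform of a sum of random cosines as in Montgomery \cite{montgomery}, the truncated second moment method of the random energy model \cite{bovier}, and Berman's division of pairs of times into near and far ones \cite{berman}. Section \ref{sec:ex} contains examples. Some computations are deferred to two appendices.

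\section{Preliminaries}\label{sec:pre}

Let $0<\alpha<2$ and $C_\alpha=(\int_0^\infty x^{-\alpha}\sin x\,dx)^{-1}$. For a function $g$ we write $M_T(g)=\sup_{0\le t\le T}g(t)$, and we abbreviate $M_T=M_T(X)$. The letter $C$ denotes finite constants that may change from line to line.

\begin{definition}
Let $m$ be a probability measure on $\R$, and let $\mathcal M$ be an isotropic complex $S\alpha S$ random measure with control measure $C_\alpha^{-1}m$. The associated \emph{SRH $S\alpha S$ process} is $X(t)=\operatorname{Re}\int_\R e^{itx}\mathcal M(dx)$, $t\in\R$.
\end{definition}

Every SRH $S\alpha S$ process is a constant multiple of one normalized in this way. If $\Theta$ is uniform on $(0,2\pi)$ and $Z\sim m$ is independent of $\Theta$, then by \cite[Chapter 6]{st}
\[
\E\exp\Big\{i\sum_js_jX(t_j)\Big\}=\exp\Big\{-C_\alpha^{-1}\,\E\Big|\sum_js_j\cos(\Theta+t_jZ)\Big|^\alpha\Big\}.
\]

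\subsection{Series representation}

Let $\Gamma_1<\Gamma_2<\dots$ be the arrival times of a unit rate Poisson process. The \emph{amplitudes} $R_k=\Gamma_k^{-1/\alpha}$ form a Poisson process on $(0,\infty)$ with intensity
\[
\nu(dr)=\alpha r^{-1-\alpha}dr .
\]

\begin{prop}[LePage series, {\cite[Section 1.4]{st}}]\label{prop:lepage}
Let $\xi_k$ be i.i.d.\ symmetric random variables, independent of the amplitudes, with $\E|\xi_1|^\alpha<\infty$. Then $\sum_kR_k\xi_k$ converges a.s.\ and has characteristic function $\exp\{-C_\alpha^{-1}\E|\xi_1|^\alpha|s|^\alpha\}$.
\end{prop}

We study processes of the form
\begin{equation}\label{eq:series}
X(t)=\sum_{k=1}^\infty R_kY_k(t),
\end{equation}
where $(Y_k,S_k)$ are i.i.d.\ copies of one of the following pairs $(Y,S)$, independent of the amplitudes.

\begin{itemize}
\item[(H)] Time runs through $\R$, $Y(t)=\cos(\Theta+tZ)$ and $S=1$. The measure $m$ has no atoms, and $X$ has a continuous version, with which we work.
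\item[(M)] Time runs through $\mathbb Z$. Let $\phi$ be an invertible, measure preserving, mixing transformation of a probability space $(E,\mathcal E,\pi)$. Let $f:E\to[-1,1]$ be measurable and not a.e.\ constant. With $V\sim\pi$ and an independent random sign $e$, put $Y(t)=e\,f(\phi^tV)$ and $S=\operatorname{ess\,sup}_\pi(ef)$.
\end{itemize}

By Proposition \ref{prop:lepage}, case (H) gives the SRH $S\alpha S$ process. This is the representation in \cite[Theorem 2]{hs}, with the waves arranged by decreasing amplitude. Case (M) gives the stationary $S\alpha S$ sequence generated by $\phi$ with kernel $f$.

In both cases $Y$ is stationary and symmetric, $|Y(t)|\le1$, $Y(t)\le S$ and $\E S>0$. Moreover, for all $r_1,\dots,r_n>0$,
\begin{equation}\label{eq:finite}
\sup_{t\ge0}\sum_{j=1}^nr_jY_j(t)=\sum_{j=1}^nr_jS_j\quad\text{a.s.}
\end{equation}
In case (M) this follows from the ergodicity of $\phi\times\dots\times\phi$. In case (H) the frequencies are a.s.\ linearly independent over $\mathbb Q$, because $m$ has no atoms. We can then use Kronecker's theorem \cite[Chapter XXIII]{hw}: if $z_1,\dots,z_n$ are linearly independent over $\mathbb Q$, then $\{(e^{isz_j})_{j\le n}:s>0\}$ is dense in the torus $\mathbb T^n=\{u\in\mathbb C^n:|u_1|=\dots=|u_n|=1\}$.

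\begin{rem}
For $\alpha<1$ we have $\sum_kR_k<\infty$, and \eqref{eq:finite} shows at once that $M_T\uparrow\sum_kR_kS_k$ a.s. From now on we assume $1\le\alpha<2$.
\end{rem}

Put $b(\delta)=\alpha\delta^{1-\alpha}/(\alpha-1)$ if $\alpha>1$, and $b(\delta)=\log(1/\delta)$ if $\alpha=1$. Then $b(\eps)-b(\delta)=\int_\eps^\delta r\,\nu(dr)$. Define
\[
W_\delta=\sum_{R_k>\delta}R_kS_k-b(\delta)\,\E S,\qquad
\sigma_\delta^2=\int_0^\delta r^2\,\nu(dr)=\frac{\alpha\,\delta^{2-\alpha}}{2-\alpha}.
\]
As $\delta\downarrow0$, the process $W_\delta-W_1$ is an $L^2$-bounded martingale. Hence
\[
W=\lim_{\delta\downarrow0}W_\delta\quad\text{exists a.s.},\qquad \|W-W_\delta\|_2\le\sigma_\delta .
\]
The L\'evy measure of $W$ is the image of $\nu\otimes\operatorname{Law}(S)$ under $(r,s)\mapsto rs$. Thus $W$ is $\alpha$-stable, and $\E W=0$ if $\alpha>1$. In case (H) it is totally skewed to the right with scale $C_\alpha^{-1/\alpha}$.

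\subsection{The small amplitudes}

Let $X_\delta$ be the part of \eqref{eq:series} with $R_k\le\delta$. It differs from $X$ by finitely many terms. It is stationary, centered and square integrable, and it is independent of the terms with $R_k>\delta$.

\begin{lem}\label{lem:var}
For every nonrandom continuous function $y$ and all $T,\delta>0$, the variable $M_T(y+X_\delta)$ is square integrable and $\Var M_T(y+X_\delta)\le\sigma_\delta^2$.
\end{lem}

\begin{proof}
We use the Poincar\'e inequality for Poisson processes \cite[Theorem 18.7]{lp}. It states that a square integrable functional $F$ satisfies $\Var F\le\E\int(D_xF)^2\,dx$. Here $D_xF$ is the change in $F$ caused by adding a point $x$, and the integral is taken with respect to the intensity measure.

Let $F_n$ be the maximum of $y+X_\delta$ over a finite set of times, where the sets increase to a dense subset of the time interval. Adding a term of amplitude $r$ changes $F_n$ by at most $r$. Therefore $\Var F_n\le\sigma_\delta^2$. Since $F_n\uparrow M_T(y+X_\delta)<\infty$, Chebyshev's inequality shows that the means $\E F_n$ are bounded. Monotone convergence and Fatou's lemma finish the proof.
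\end{proof}

\begin{lem}\label{lem:div}
Let $\mu_\delta(T)=\E M_T(X_\delta)$. As $T\to\infty$, we have $\mu_\delta(T)\to\infty$ and $M_T(X_\delta)\to\infty$ a.s.
\end{lem}

\begin{proof}
Let $\eps<\delta$. The process $X_\eps$ is centered and independent of $X_\delta-X_\eps$, so Jensen's inequality gives $\mu_\delta(T)\ge\E M_T(X_\delta-X_\eps)$. By \eqref{eq:finite} and dominated convergence, the right-hand side tends to $(b(\eps)-b(\delta))\E S$. This is arbitrarily large for small $\eps$. The second claim follows from Lemma \ref{lem:var} and monotonicity in $T$.
\end{proof}

\section{Non-ergodic limit of the maximum}\label{sec:limit}

The maximum of $X_\delta$ diverges, and one might expect that a few additional waves are not at their crests when it is attained. The next result shows that they can be brought to their crests at a vanishing cost.

\begin{prop}\label{prop:align}
Assume (H) or (M). Let $\delta>0$ and $r_1,\dots,r_n>0$. Let $(\tilde Y_j,\tilde S_j)$, $j\le n$, be independent copies of $(Y,S)$, independent of $X_\delta$. Then, as $T\to\infty$,
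\[
M_T\Big(\sum_{j=1}^nr_j\tilde Y_j+X_\delta\Big)-M_T(X_\delta)\stackrel{P}{\longrightarrow}\sum_{j=1}^nr_j\tilde S_j .
\]
\end{prop}

\begin{proof}[Proof in case (H)]
We condition on the additional waves. Their sum has the form $y_A(t)=\operatorname{Re}\sum_jA_je^{iz_jt}$, where $A\in\mathbb C^n$ and $z_1,\dots,z_n$ are linearly independent over $\mathbb Q$. Write $|A|_1=\sum_j|A_j|$, and $uA=(u_jA_j)_j$ for $u\in\mathbb T^n$. Put
\[
H_T(A)=M_T(y_A+X_\delta)-M_T(X_\delta).
\]
The function $H_T$ is $1$-Lipschitz for $|\cdot|_1$, and $|H_T(A)|\le|A|_1$. We have to show that $H_T(A)\to|A|_1$ in probability.

\emph{Step 1: $\E H_T(uA)-\E H_T(A)\to0$ for every $u\in\mathbb T^n$.}
By Kronecker's theorem and the Lipschitz property, it suffices to consider $u=(e^{isz_j})_j$ with $s>0$. Then $y_{uA}(t)=y_A(t+s)$, and the stationarity of $X_\delta$ gives
\[
\E M_T(y_{uA}+X_\delta)=\E\sup_{[s,T+s]}(y_A+X_\delta).
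\]
The supremum of $y_A+X_\delta$ over $[0,T+s]$ exceeds its suprema over $[s,T+s]$ and over $[0,T]$ by at most
\[
\Big(\sup_{[0,s]}X_\delta+2|A|_1-\sup_{[s,T+s]}X_\delta\Big)^+\quad\text{and}\quad
\Big(\sup_{[T,T+s]}X_\delta+2|A|_1-\sup_{[0,T]}X_\delta\Big)^+,
\]
respectively. The second variable has the same law as $(\sup_{[0,s]}X_\delta+2|A|_1-\sup_{[-T,0]}X_\delta)^+$. This variable and the first one are integrable by Lemma \ref{lem:var}. They decrease to $0$ a.s.\ by Lemma \ref{lem:div} and stationarity. Hence their means tend to $0$, which proves the claim.

\emph{Step 2: $H_T(uA)-H_T(A)\to0$ in $L^2$ for every $u\in\mathbb T^n$.}
Let $\eps<\delta$ and condition on the finitely many waves in $X_\delta-X_\eps$. Almost surely, their frequencies together with $z_1,\dots,z_n$ are linearly independent over $\mathbb Q$. Apply Step 1 to $X_\eps$ and this enlarged family of waves, extending $u$ by ones. It shows that the conditional mean of
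\[
H_T(uA)-H_T(A)=M_T(y_{uA}+X_\delta)-M_T(y_A+X_\delta)
\]
tends to $0$ a.s. This mean is bounded by $2|A|_1$. By Lemma \ref{lem:var}, each of the two maxima has conditional variance at most $\sigma_\eps^2$. Therefore
\[
\limsup_{T\to\infty}\|H_T(uA)-H_T(A)\|_2\le2\sigma_\eps .
\]
Now let $\eps\to0$.

\emph{Step 3.}
Let $t^*$ maximize $X_\delta$ on $[0,T]$. There is a $u\in\mathbb T^n$ with $y_{uA}(t^*)=|A|_1$. Hence, for every path and every $T$,
\[
\max_{u\in\mathbb T^n}H_T(uA)=|A|_1 .
\]
If $\mathcal U$ is a finite $\gamma$-net of $\mathbb T^n$ in the maximum norm, it follows that $\max_{u\in\mathcal U}H_T(uA)\ge(1-\gamma)|A|_1$. By Step 2, $\max_{u\in\mathcal U}H_T(uA)-H_T(A)\to0$ in probability. Since $\gamma>0$ is arbitrary and $H_T(A)\le|A|_1$, the proof is complete.
\end{proof}

\begin{proof}[Proof in case (M)]
We condition on the signs of the $\tilde Y_j$. Put $y=\sum_jr_j\tilde Y_j$ and $s=\sum_jr_j\tilde S_j$. The difference in the statement is at most $s$, so only a lower bound is needed.

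Fix $\gamma>0$ and let $B_t=\{y(t)>s-\gamma\}$. Then $p=\P(B_t)>0$. Since $\phi\times\dots\times\phi$ is mixing, $\P(B_0\cap B_t)\to p^2$ as $|t|\to\infty$. By Chebyshev's inequality there are integers $q$ and $\ell$ such that
\begin{equation}\label{eq:hit}
\P(B_{t_1}\cup\dots\cup B_{t_q})\ge1-\gamma\quad\text{whenever }|t_i-t_j|>\ell\text{ for all }i\ne j .
\end{equation}

Let $\eps<\delta$ and $U=X_\delta-X_\eps$. Let $X_\eps^{(1)}=X_\eps$, and let $X_\eps^{(2)},\dots,X_\eps^{(q)}$ be further copies of $X_\eps$, independent of each other and of everything else. Denote by $t_i$ the first maximizer of $U+X_\eps^{(i)}$ on $[0,T]$, and put
\[
D_i=M_T(y+U+X_\eps^{(i)})-M_T(U+X_\eps^{(i)})\ge y(t_i).
\]
The times $t_i$ are independent of $y$, and they are i.i.d.\ given $U$. For every interval $I$ of length $2\ell$ and every $x$,
\[
\P(t_1\in I\mid U)\le\P\big(M_{2\ell}(X_\eps)>x\big)+\P\big(M_T(X_\eps)\le x+2\|U\|_\infty\mid U\big).
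\]
Let $T\to\infty$ and then $x\to\infty$. By Lemma \ref{lem:div} we obtain $\P(|t_i-t_j|\le\ell)\to0$ for $i\ne j$. Thus \eqref{eq:hit} gives
\[
\liminf_{T\to\infty}\P\big(\max_iD_i>s-\gamma\big)\ge1-\gamma .
\]
Given $(y,U)$, the $D_i$ are i.i.d.\ with variance at most $4\sigma_\eps^2$, by Lemma \ref{lem:var}. Hence $\E\max_i(D_i-D_1)^2\le8q\sigma_\eps^2$, and
\[
\limsup_{T\to\infty}\P(D_1\le s-2\gamma)\le\gamma+8q\sigma_\eps^2/\gamma^2 .
\]
The variable $D_1$ is the difference in the statement, and neither $D_1$ nor $q$ depends on $\eps$. Let $\eps\to0$ and then $\gamma\to0$.
\end{proof}

We can now identify the limit of the maximum.

\begin{thm}\label{thm:general}
Let $1\le\alpha<2$ and assume (H) or (M). Put $a(T)=\mu_1(T)+b(1)\E S$. Then $a(T)\to\infty$ and
\[
M_T-a(T)\longrightarrow W\qquad\text{as }T\to\infty,
\]
in probability and in $L^p$ for every $0<p<\alpha$. For $\alpha>1$ one may replace $a(T)$ by $\E M_T$.
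\end{thm}

\begin{proof}
Fix $0<\delta<1$. Condition on the amplitudes larger than $\delta$ and apply Proposition \ref{prop:align}. This gives
\[
M_T=\sum_{R_k>\delta}R_kS_k+M_T(X_\delta)+o_P(1).
\]
In the same way, $M_T(X_1)-M_T(X_\delta)\to\sum_{\delta<R_k\le1}R_kS_k$ in probability. This difference is dominated by the integrable variable $\sum_{\delta<R_k\le1}R_k$. Taking means, we get $a(T)=\mu_\delta(T)+b(\delta)\E S+o(1)$. Consequently
\[
M_T-a(T)-W=(W_\delta-W)+\big(M_T(X_\delta)-\mu_\delta(T)\big)+o_P(1).
\]
Each of the first two terms has $L^2$-norm at most $\sigma_\delta$, for all $T$. Letting $\delta\to0$ proves convergence in probability.

Next, we have
\[
|M_T-a(T)|\le\sum_{R_k>1}R_k+|M_T(X_1)-\mu_1(T)|+b(1).
\]
The right-hand side is bounded in $L^p$ for every $p<\alpha$, so $L^p$-convergence follows from uniform integrability. For $\alpha>1$ it implies $\E M_T-a(T)\to\E W=0$. Finally, $a(T)\to\infty$ by Lemma \ref{lem:div}.
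\end{proof}

\begin{cor}\label{cor:abs}
Assume (H). Then $M_T(-X)-a(T)$ and $M_T(|X|)-a(T)$ converge to the same variable $W$, in probability and in $L^p$ for $p<\alpha$. In particular, $\E M_T(|X|)^p\sim a(T)^p$. No affine normalization of $M_T$ converges to an extreme value distribution.
\end{cor}

\begin{proof}
Replacing $X$ by $-X$ shifts all phases by $\pi$. It changes neither the law of the process nor the amplitudes, and $M_T(|X|)=\max\{M_T(X),M_T(-X)\}$. This proves the first two claims. By the convergence of types theorem, every non-degenerate limit law has the type of $W$. This law is unbounded from below and has a power tail on the right, and no extreme value distribution has both properties.
\end{proof}

\begin{rem}
In case (H) the law of $W$ does not depend on $m$. The absence of atoms cannot be dropped. If $m$ is a unit mass at $z\ne0$, then $M_T$ is eventually equal to $|\mathcal M(\{z\})|$. This variable is bounded from below and hence not stable with index $\alpha\geq 1$.
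\end{rem}

\section{Explicit centering and fluctuations}\label{sec:explicit}

In this section $X$ is an SRH $S\alpha S$ process with $1\le\alpha<2$. We write $\hat m(u)=\int_\R\cos(ux)\,m(dx)$.

\begin{assumption*}
We have $\int_\R|x|^\theta m(dx)<\infty$ for some $\theta>0$, and $\hat m(u)=o(1/\log u)$ as $u\to\infty$.
\end{assumption*}

The first condition implies that $X$ has a continuous version, see \ref{app:high}. The second is the analogue of Berman's condition.

Let $I_n$ denote the modified Bessel functions. For $u\ge0$ put
\[
\psi(u)=\log\E e^{u\cos\Theta}=\log I_0(u),\qquad\chi(u)=\psi(u)-u,\qquad j(u)=u\psi'(u)-\psi(u).
\]
Define the constants
\[
\rho=\int_0^\infty j\,d\nu,\qquad\tau^2=\int_0^\infty\chi^2\,d\nu,\qquad
\kappa=\int_0^\infty\frac{\psi(u)-u\mathbf 1_{\{u>1\}}}{u^2}\,du .
\]
They are finite by \eqref{eq:bessel}. Integration by parts gives $\rho=(\alpha-1)\int\psi\,d\nu$ for $\alpha>1$, and $\rho=1$ for $\alpha=1$. The explicit centering is
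\begin{equation}\label{eq:astar}
a_*(T)=\begin{cases}\dfrac{\alpha}{\alpha-1}\,\rho^{1/\alpha}(\log T)^{1-1/\alpha},&1<\alpha<2,\\[1.5ex]
\log\log T+1+\kappa,&\alpha=1.\end{cases}
\end{equation}
Throughout we write $L=\log T$ and $\lambda_L=(L/\rho)^{1/\alpha}$.

\subsection{The level determined by the amplitudes}

Let $\P_R$ and $\E_R$ denote probability and expectation given the amplitudes. Since $\sum_kR_k^2<\infty$, we have
\[
\E_Re^{\lambda X(t)}=e^{\Lambda(\lambda)},\qquad\Lambda(\lambda)=\sum_k\psi(\lambda R_k).
\]
Put $J(\lambda)=\lambda\Lambda'(\lambda)-\Lambda(\lambda)=\sum_kj(\lambda R_k)$. This function is continuous and strictly increasing. By Lemma \ref{lem:sums}, almost surely
\begin{equation}\label{eq:lln}
J(\lambda)\sim\rho\lambda^\alpha,\qquad\lambda^2\Lambda''(\lambda)\sim c\lambda^\alpha\qquad(\lambda\to\infty),
\end{equation}
with a nonrandom constant $c>0$. We will compare $M_T$ with the level
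\[
x(L)=\min_{\lambda>0}F(\lambda),\qquad F(\lambda)=\frac{\Lambda(\lambda)+L}{\lambda}.
\]
Since $F'(\lambda)=(J(\lambda)-L)/\lambda^2$, the minimum is attained at the solution $\lambda^*$ of $J(\lambda^*)=L$. We have $x(L)=\Lambda'(\lambda^*)$, and $\lambda^*/\lambda_L\to1$ a.s.

\begin{lem}\label{lem:level}
As $T\to\infty$, we have $x(L)-a_*(T)\to W$ a.s. Moreover,
\[
\Big(W,\ \lambda_L^{1-\alpha/2}\big(x(L)-a_*(T)-W\big)\Big)\stackrel{d}{\longrightarrow}(W,G),
\]
where $G\sim N(0,\tau^2)$ is independent of $W$.
\end{lem}

\begin{proof}
Consider the compensated sum
\begin{equation}\label{eq:N}
N(\lambda)=\lim_{\delta\downarrow0}\Big(\sum_{R_k>\delta}\chi(\lambda R_k)-\int_\delta^\infty\chi(\lambda r)\,\nu(dr)\Big).
\end{equation}
Insert $\psi(u)=u+\chi(u)$ into $\sum_{R_k>\delta}\psi(\lambda R_k)$ and let $\delta\downarrow0$. This gives
\[
\frac{\Lambda(\lambda)}\lambda=W+d(\lambda)+\frac{N(\lambda)}\lambda,\qquad
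d(\lambda)=\lim_{\delta\downarrow0}\Big(b(\delta)+\frac1\lambda\int_\delta^\infty\chi(\lambda r)\,\nu(dr)\Big).
\]
The substitution $u=\lambda r$ shows that $d(\lambda)=\rho\lambda^{\alpha-1}/(\alpha-1)$ for $\alpha>1$, and $d(\lambda)=\log\lambda+\kappa$ for $\alpha=1$. In both cases $d(\lambda)+L/\lambda$ is minimal at $\lambda_L$, with value $a_*(T)$. Therefore
\[
\frac{N(\lambda^*)}{\lambda^*}\le x(L)-a_*(T)-W\le F(\lambda_L)-a_*(T)-W=\frac{N(\lambda_L)}{\lambda_L}.
\]
By Lemma \ref{lem:sums}, $N(\lambda)/\lambda\to0$ a.s. This proves the first claim.

The points $\lambda R_k$ form a Poisson process with intensity $\lambda^\alpha\nu$. Hence $J(\lambda_L)$ has mean $L$ and variance $\lambda_L^\alpha\int j^2\,d\nu<\infty$. As $J$ is monotone and $\lambda^*/\lambda_L\to1$,
\[
0\le F(\lambda_L)-x(L)\le\frac{|\lambda_L-\lambda^*|\,|J(\lambda_L)-L|}{\min(\lambda_L,\lambda^*)^2}=o_P\big(\lambda_L^{\alpha/2-1}\big).
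\]
Furthermore, $N(\lambda)$ is distributed as the value at time $\lambda^\alpha$ of a centered L\'evy process with variance $\tau^2$ per unit time. So $\lambda^{-\alpha/2}N(\lambda)\to G$ in distribution. The amplitudes larger than a fixed $\delta$ contribute only $O(\log\lambda)$ to $N(\lambda)$, together with their compensator. Thus the convergence holds jointly with $W_\delta$, and the limit is independent of $W_\delta$. It remains to let $\delta\to0$.
\end{proof}

\subsection{Upper and lower bounds}

Let $T_n=e^{n^2}$.

\begin{lem}\label{lem:upper}
The inequality $M_T\le x(L)+3L^{1/4}/\lambda^*$ holds with probability tending to one. Along $T=T_n$ it holds a.s.\ for all large $n$.
\end{lem}

\begin{proof}
Let $Q=2^{\lceil L^{1/4}\rceil}$, and let $X'$ be the sum of the waves with $|Z_k|\le Q$. Write $\|R\|^2=\sum_kR_k^2$. By \eqref{eq:expmax} with $\lambda=\lambda^*$ and Markov's inequality, almost surely
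\[
\P_R\Big(M_T(X')>x(L)+\frac{2L^{1/4}}{\lambda^*}\Big)\le\frac{1+\lambda^*TQ\|R\|}{T\,e^{2L^{1/4}}}=O(1/L).
\]
By \eqref{eq:high} we also have $\P(M_T(|X-X'|)>L^{-2})=O(1/L)$. Finally, $L^{-2}\le L^{1/4}/\lambda^*$ for large $T$. This proves the first claim. The second follows from the Borel--Cantelli lemma, applied under $\P_R$ to the first bound and under $\P$ to the second.
\end{proof}

\begin{lem}\label{lem:lower}
\begin{itemize}
\item[(i)] We have $\lambda_L^{1-\alpha/2}(x(L)-M_T)^+\to0$ in probability.
\item[(ii)] If $\hat m(u)=O((\log u)^{-2})$, then $\liminf\,(M_T-x(L))\ge0$ a.s.\ along $T=T_n$.
\end{itemize}
\end{lem}

\begin{proof}
Fix amplitudes for which the conclusions of Lemma \ref{lem:sums} hold. Below, $\lambda$ depends on $T$ and on the amplitudes, and it always satisfies $\lambda/\lambda_L\to1$.

\emph{Step 1: a two-point estimate.}
Put
\[
\eta(u)=\sup_{v\ge u}|\hat m(v)|,\qquad w(u)=\frac{I_0(2u)}{I_0(u)^2}-1,\qquad\Psi=\sum_kw(2\lambda R_k).
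\]
By Lemma \ref{lem:sums}, $\Psi\le c_1L$ for large $T$, with a nonrandom constant $c_1$. The expansion $e^{a\cos\vartheta}=\sum_{n\in\mathbb Z}I_n(a)e^{in\vartheta}$ gives, for $a,a'\ge0$,
\[
\E\,e^{a\cos(\Theta+sZ)+a'\cos(\Theta+tZ)}=\sum_{n\in\mathbb Z}I_n(a)I_n(a')\,\hat m(n(t-s)).
\]
All $I_n(a)$ are nonnegative, and $\sum_nI_n(a)I_n(a')=I_0(a+a')$. For $s\neq t$ the expectation therefore equals $I_0(a)I_0(a')(1+\zeta)$, where
\[
|\zeta|\le\eta(|t-s|)\Big(\frac{I_0(a+a')}{I_0(a)I_0(a')}-1\Big).
\]
The last factor increases in $a$ and in $a'$, because $\psi$ is convex. Taking the product over all waves, we obtain for $\lambda_1,\lambda_2\in[0,2\lambda]$
\begin{equation}\label{eq:two}
\Big|\E_R\,e^{\lambda_1X(s)+\lambda_2X(t)-\Lambda(\lambda_1)-\Lambda(\lambda_2)}-1\Big|\le e^{\eta(|t-s|)\Psi}-1 .
\end{equation}

\emph{Step 2: the second moment.}
Choose an integer $\Delta\geq1$ with $c_1\eta(\Delta)\le1/4$. Let $\mathcal G=\Delta\mathbb Z\cap[0,T]$, so that $|\mathcal G|\ge T/\Delta$. Define
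\[
\xi_t=\lambda\big(X(t)-\Lambda'(\lambda)\big),\qquad\omega_t=e^{\lambda X(t)-\Lambda(\lambda)}=e^{J(\lambda)+\xi_t}.
\]
For a bounded interval $B$ put
\[
\Sigma=\frac1{|\mathcal G|}\sum_{t\in\mathcal G}\omega_t\mathbf 1_{\{\xi_t\in B\}},\qquad
p=\E_R\Sigma,\qquad
q=\sup_{|t-s|>\sqrt T}\E_R\big[\omega_s\omega_t\mathbf 1_{\{\xi_s,\xi_t\in B\}}\big].
\]
We split $\E_R\Sigma^2$ into three parts. The diagonal contributes at most $\Delta e^{J(\lambda)-L+\sup B}$. By \eqref{eq:two}, the pairs with $0<|t-s|\le\sqrt T$ contribute at most $2T^{-1/2}e^{\eta(\Delta)\Psi}\le2T^{-1/4}$. The other pairs contribute at most $q$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{eq:pz}
\P_R\Big(M_T\ge\Lambda'(\lambda)+\frac{\inf B}\lambda\Big)\ge\P_R(\Sigma>0)\ge\frac{p^2}{q+\Delta e^{J(\lambda)-L+\sup B}+2T^{-1/4}} .
\end{equation}

\emph{Step 3: proof of (i).}
Take $\lambda=\lambda^*$, $v^2=\lambda^2\Lambda''(\lambda)$ and $B=[-2\gamma v,-\gamma v]$ with $\gamma>0$. By \eqref{eq:lln} we have $v\to\infty$. By Taylor's formula and \eqref{eq:lln}, for every real $\vartheta$,
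\[
\log\E_R\big[\omega_te^{\vartheta\xi_t/v}\big]=\Lambda\big(\lambda+\vartheta\lambda/v\big)-\Lambda(\lambda)-\vartheta\lambda\Lambda'(\lambda)/v\longrightarrow\vartheta^2/2 .
\]
So the law of $\xi_t/v$ under $\omega_t\,d\P_R$ tends to the standard normal law. Hence $p\to p_\gamma>0$, the standard normal probability of $[-2\gamma,-\gamma]$.

The Assumption gives $\eta(\sqrt T)\Psi\to0$. Consider any sequence of pairs with $|t-s|>\sqrt T$. By \eqref{eq:two},
\[
\E_R\big[\omega_s\omega_t\,e^{(\vartheta_1\xi_s+\vartheta_2\xi_t)/v}\big]\longrightarrow e^{(\vartheta_1^2+\vartheta_2^2)/2}\qquad\text{for all }\vartheta_1,\vartheta_2\in\R .
\]
The continuity theorem for moment generating functions yields $q\to p_\gamma^2$. Since $J(\lambda)=L$ and $\sup B\to-\infty$, the right-hand side of \eqref{eq:pz} tends to $1$. Thus
\[
\P_R\big(M_T\ge x(L)-2\gamma v/\lambda^*\big)\to1 .
\]
As $v/\lambda^*\sim\sqrt c\,\lambda_L^{\alpha/2-1}$ and $\gamma$ is arbitrary, (i) follows.

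\emph{Step 4: proof of (ii).}
Fix $\beta\in(1/2,1/\alpha)$ and let $h=L^\beta$. Define $\lambda$ by $J(\lambda)=L-2h$, and take $B=[-h,h]$. By \eqref{eq:lln}, $\log\E_R[\omega_te^{\vartheta\xi_t}]\le C\vartheta^2L$ for $|\vartheta|\le1/2$. Chernoff's bound gives $p\ge1-2e^{-h^2/(4CL)}$ for large $T$. By \eqref{eq:two},
\[
q\le e^{\eta(\sqrt T)\Psi}=1+O(1/L).
\]
The middle term in the denominator of \eqref{eq:pz} equals $\Delta e^{-h}$. So, outside an event of $\P_R$-probability $O(1/L)$,
\[
M_T\ge\Lambda'(\lambda)-\frac h\lambda=F(\lambda)-\frac{3h}\lambda\ge x(L)-\frac{3h}\lambda .
\]
We have $h/\lambda\to0$, because $\beta<1/\alpha$. The Borel--Cantelli lemma proves (ii).
\end{proof}

Combining the three lemmas gives the expansion announced in the introduction.

\begin{thm}\label{thm:explicit}
Let $X$ be an SRH $S\alpha S$ process with $1\le\alpha<2$ which satisfies the Assumption, and let $a_*(T)$ be given by \eqref{eq:astar}.
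\begin{itemize}
\item[(i)] As $T\to\infty$,
\[
\Big(W,\ \Big(\frac{\log T}\rho\Big)^{1/\alpha-1/2}\big(M_T-a_*(T)-W\big)\Big)\stackrel{d}{\longrightarrow}(W,G),
\]
where $G\sim N(0,\tau^2)$ is independent of $W$.
\item[(ii)] If in addition $\hat m(u)=O((\log u)^{-2})$, then $M_T-a_*(T)\to W$ almost surely.
\end{itemize}
\end{thm}

\begin{proof}
We have $\lambda_L^{1-\alpha/2}=(L/\rho)^{1/\alpha-1/2}$ and $L^{1/4}/\lambda^*=o(\lambda_L^{\alpha/2-1})$. By Lemma \ref{lem:upper} and Lemma \ref{lem:lower}(i),
\[
\lambda_L^{1-\alpha/2}\big(M_T-x(L)\big)\to0\quad\text{in probability.}
\]
So (i) follows from Lemma \ref{lem:level}.

Under the condition in (ii), the three lemmas show that $M_{T_n}-a_*(T_n)\to W$ a.s. Both $M_T$ and $a_*(T)$ are nondecreasing in $T$, and $a_*(T_{n+1})-a_*(T_n)=O(n^{1-2/\alpha})\to0$. This proves (ii).
\end{proof}

\begin{rem}
The lower bounds use integer times only. Hence Theorem \ref{thm:explicit} also holds for the maximum over $\mathbb Z\cap[0,T]$, with the same centering and the same limits. It holds for $M_T(|X|)$ as well, because $x(L)$ is the same for $X$ and $-X$.
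\end{rem}

\section{Examples}\label{sec:ex}

\begin{ex}
Let $m$ have a density of bounded variation and a finite moment of some positive order. Then $\hat m(u)=O(1/u)$, and both parts of Theorem \ref{thm:explicit} apply. This covers, after normalization, the four spectral densities used in the simulations of \cite{hs}. In particular, almost surely
\[
\frac{M_T}{(\log T)^{1-1/\alpha}}\to\frac{\alpha\,\rho^{1/\alpha}}{\alpha-1}\quad(\alpha>1),\qquad\qquad\frac{M_T}{\log\log T}\to1\quad(\alpha=1).
\]
The leading term is nonrandom although the process is not ergodic.
\end{ex}

\begin{ex}
The increment process of harmonizable fractional stable motion with Hurst index $H\in(0,1)$ is an SRH $S\alpha S$ process. Its spectral density is proportional to $|e^{ix}-1|^\alpha|x|^{-\alpha H-1}$. Moments of order $\theta<\alpha H$ are finite. Splitting the integral for $\hat m(u)$ at $|x|=1/u$ and integrating by parts shows that $\hat m$ decays polynomially. Hence Theorem \ref{thm:explicit} applies, and $H$ enters only through the overall scale. Corollary \ref{cor:abs} then gives the exact asymptotics of the maximal moments of order $p<\alpha$.
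\end{ex}

\begin{ex}
If $m$ is the middle-third Cantor measure, then $\hat m$ does not tend to zero. The paths are smooth and $m$ has no atoms, so Theorem \ref{thm:general} still applies, with the same limit law.
\end{ex}

\begin{ex}
Let $\phi$ be the shift of a stationary, irreducible and aperiodic positive recurrent Markov chain with at least two states. Let $f$ indicate that the chain is in a given state at time $0$. This is case (M), with $S$ uniform on $\{0,1\}$. It is the positive recurrent counterpart of the Markov chain models in \cite{owada,samwang}. By Theorem \ref{thm:general}, the centered maximum converges to a totally skewed $\alpha$-stable variable with L\'evy measure $\nu/2$.
\end{ex}

\section{Conclusion}

The maximum of a harmonizable $S\alpha S$ process with $1\le\alpha<2$ diverges, but its fluctuations stay bounded and are determined in the limit by the amplitudes of the path. Theorem \ref{thm:general} shows this for every control measure without atoms and with continuous paths, and also for bounded kernels over mixing transformations. The limit is stable under sums rather than under maxima. Theorem \ref{thm:explicit} adds the exact centering, a normal second order term and almost sure convergence.

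Some questions remain open. Outside the Assumption of Section \ref{sec:explicit} our centering is not explicit, and we do not know whether the convergence in Theorem \ref{thm:general} is always almost sure. We have not treated unbounded kernels or transformations that are only weakly mixing. It would also be interesting to know whether Gumbel fluctuations appear on a finer scale once the amplitudes are fixed.

\appendix

\section{Sums over the amplitudes}\label{app:sums}

The expansions of $I_0$ and $I_1$ at infinity \cite[Section 10.40]{nist} give
\[
I_0(u)\sim\frac{e^u}{\sqrt{2\pi u}},\qquad\psi'(u)=\frac{I_1(u)}{I_0(u)}=1-\frac1{2u}-\frac1{8u^2}+O(u^{-3}).
\]
Bessel's equation reads $\psi''=1-\psi'/u-(\psi')^2$, so $\psi''(u)\sim1/(2u^2)$. Together with the power series at $0$, this yields for $u\ge0$
\begin{equation}\label{eq:bessel}
0\le\psi(u)\le\min(u,u^2),\quad|\chi(u)|\le C\log(1+u),\quad|\chi'(u)|\le\frac C{1+u},\quad0<\psi''(u)\le\frac C{(1+u)^2}.
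\end{equation}
Since $j'(u)=u\psi''(u)$, we also have $0\le j(u)\le C\min(u^2,\log(1+u))$. In particular, the continuous functions $j(u)$, $u^2\psi''(u)$ and $w(2u)$ are all bounded by $C\min(u^2,\sqrt u)$.

\begin{lem}\label{lem:sums}
Let $1\le\alpha<2$. The following statements hold almost surely as $\lambda\to\infty$.
\begin{itemize}
\item[(i)] If $g$ is continuous and $0\le g(u)\le C\min(u^2,\sqrt u)$, then $\lambda^{-\alpha}\sum_kg(\lambda R_k)\to\int g\,d\nu$.
\item[(ii)] For $\beta\in(\alpha/2,1)$, the sum \eqref{eq:N} satisfies $N(\lambda)=O(\lambda^\beta)$.
\end{itemize}
\end{lem}

\begin{proof}
In this proof $C$ may be random. The counting function $n(r)=\#\{k:R_k>r\}$ is a unit rate Poisson process evaluated at time $r^{-\alpha}$. By the law of the iterated logarithm for small $r$, and since $n(r)=0$ for $r\ge R_1$,
\begin{equation}\label{eq:count}
|n(r)-r^{-\alpha}|\le Cr^{-\beta}\qquad\text{for all }r>0 .
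\end{equation}

(i) By \eqref{eq:count}, the measures $\lambda^{-\alpha}\sum_k\delta_{\lambda R_k}$ converge vaguely to $\nu$ on $(0,\infty)$. It remains to control the two tails. Since $R_k\le Ck^{-1/\alpha}$, we have for $0<\eps<1$ and large $\lambda$
\[
\sum_{\lambda R_k\le\eps}(\lambda R_k)^2\le C\lambda^\alpha\eps^{2-\alpha},\qquad
\sum_{\lambda R_k>1/\eps}(\lambda R_k)^{1/2}\le C\lambda^\alpha\eps^{\alpha-1/2}.
\]
Letting $\eps\to0$ proves (i).

(ii) By integration by parts, the expression in \eqref{eq:N} equals
\[
\chi(\lambda\delta)\big(n(\delta)-\delta^{-\alpha}\big)+\int_\delta^\infty\lambda\chi'(\lambda r)\big(n(r)-r^{-\alpha}\big)\,dr .
\]
The first term tends to $0$ as $\delta\downarrow0$, because $\beta<1$. By \eqref{eq:bessel} and \eqref{eq:count}, the integral is at most $C\lambda^\beta\int_0^\infty u^{-\beta}(1+u)^{-1}du$ in absolute value.
\end{proof}

\section{Bounded and high frequencies}\label{app:high}

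Let $\mathcal K$ be a set of indices, determined by the frequencies, such that $|Z_k|\le Q$ for $k\in\mathcal K$. Let $X_{\mathcal K}$ be the sum of the corresponding waves. It has a continuous version, by Kolmogorov's criterion applied given the amplitudes and frequencies. Let $\E_\Theta$ denote expectation over the phases. We claim that for $\lambda>0$
\begin{equation}\label{eq:expmax}
\E_\Theta\,e^{\lambda M_T(X_{\mathcal K})}\le\exp\Big\{\sum_{k\in\mathcal K}\psi(\lambda R_k)\Big\}\Big(1+\lambda TQ\Big(\sum_{k\in\mathcal K}R_k^2\Big)^{1/2}\Big).
\end{equation}

By Fatou's lemma it suffices to consider finite $\mathcal K$. In that case
\[
e^{\lambda M_T(X_{\mathcal K})}\le e^{\lambda X_{\mathcal K}(0)}+\lambda\int_0^Te^{\lambda X_{\mathcal K}(t)}|X_{\mathcal K}'(t)|\,dt .
\]
We have $X_{\mathcal K}'(t)=-\sum_kR_kZ_k\sin(\Theta_k+tZ_k)$ and $\E[e^{a\cos\Theta}\sin\Theta]=0$. So the mixed terms in the square of the derivative have weighted mean zero, and
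\[
\E_\Theta\big[e^{\lambda X_{\mathcal K}(t)}X_{\mathcal K}'(t)^2\big]\le Q^2\sum_{k\in\mathcal K}R_k^2\ \E_\Theta e^{\lambda X_{\mathcal K}(t)} .
\]
The Cauchy--Schwarz inequality now gives \eqref{eq:expmax}.

Next, assume $\int|x|^\theta m(dx)<\infty$ and $T\geq1$. For $i\ge0$ let $X^{[i]}$ be the sum of the waves with $2^i<|Z_k|\le2^{i+1}$. Let $p_i\le C2^{-\theta i}$ be the $m$-measure of this set of frequencies. If $p_i>0$, the amplitudes of $X^{[i]}$, multiplied by $p_i^{-1/\alpha}$, form a Poisson process $(\tilde R_k)$ with intensity $\nu$. By \eqref{eq:expmax} with $\lambda=p_i^{-1/\alpha}$ and Markov's inequality,
\[
p_i^{-1/\alpha}M_T(\pm X^{[i]})\le\sum_k\psi(\tilde R_k)+\log\big(1+2^{i+1}T\|\tilde R\|\big)+\zeta_\pm,
\]
where $\zeta_\pm\ge0$ and $\P(\zeta_\pm>x)\le e^{-x}$. Both $\sum_k\psi(\tilde R_k)$ and $\|\tilde R\|$ have a finite moment of order $1/2<\alpha$. Hence
\[
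\E M_T(|X^{[i]}|)^{1/2}\le C\,2^{-\theta i/(2\alpha)}(1+i+L)^{1/2}.
\]
These bounds are summable in $i$. So $\sum_iX^{[i]}$ converges a.s.\ uniformly on $[0,T]$, and by stationarity on every compact set. In particular, $X$ has a continuous version.

Finally, let $i_0=\lceil L^{1/4}\rceil$, and let $X'$ be the sum of the waves with $|Z_k|\le2^{i_0}$. Summing over $i\ge i_0$ and using Markov's inequality, we obtain
\begin{equation}\label{eq:high}
\P\big(M_T(|X-X'|)>L^{-2}\big)\le CL^{3/2}\,2^{-\theta L^{1/4}/(2\alpha)}=O(1/L).
\end{equation}

\end{document}
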